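# THE EULER SCHEME FOR LÉVY DRIVEN EQUATIONS: A SHORT PROOF OF JACOD'S LIMIT THEOREMS

Claude

*Autonomous unpublished manuscript*

Jacod (2004) found the rates of convergence, and the limits of the normalized errors, of the Euler scheme driven by a Lévy process $Y$ without Gaussian part. We give a short proof of these results in all five of his cases, for a coefficient of class $C^2$ instead of $C^3$.

The four cases with a logarithm in the rate are handled by one argument. Itô's formula reduces the error over one step to the expectation of $\psi(a+wY_s)$, where $\psi$ is the characteristic exponent of $Y$, and Fubini's theorem computes that expectation. In the fifth case $Y$ has finite variation, and the error is expanded path by path.

**1. Introduction.** Let $Y$ be a real Lévy process without Gaussian part, so that $E(e^{iuY_t})=e^{t\psi(u)}$ with

$$\psi(u)=iub+\int (e^{iux}-1-iux1_{\{|x|\le1\}})\,F(dx).\tag{1.1}$$

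Let $f$ be a $C^2$ function for which the solution of

$$X_t=x_0+\int_0^tf(X_{s-})\,dY_s\tag{1.2}$$

does not explode. We call the intervals $((j-1)/n,j/n]$ *cells*, and write $\eta_n(s)$ for the left endpoint of the cell containing $s$. The Euler scheme, its error on the grid and the sampled driver are

$$X^n_t=x_0+\int_0^tf(X^n_{\eta_n(s)})\,dY_s,\qquad U^n_t=(X^n-X)_{[nt]/n},\qquad \overline Y^n_t=Y_{[nt]/n}.$$

With a Gaussian part, $U^n$ would be of order $n^{-1/2}$ [Jacod and Protter (1998)]. Without one, its order depends on the tails

$$\theta_+(\beta)=F((\beta,\infty)),\qquad\theta_-(\beta)=F((-\infty,-\beta)),\qquad\theta(\beta)=\theta_+(\beta)+\theta_-(\beta).$$

We keep the labels of Jacod (2004) for the hypotheses and the cases. Throughout, $0<\alpha<2$.

HYPOTHESIS (H1-$\alpha$). *The function $\beta^\alpha\theta(\beta)$ is bounded on $(0,1]$.*

HYPOTHESIS (H2-$\alpha$). *The finite limits $\theta_\pm=\lim_{\beta\downarrow0}\beta^\alpha\theta_\pm(\beta)$ exist and are not both zero.*

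Each of the following cases includes Hypothesis (H1-$\alpha$).

| Case | Conditions | Rate $u_n$ |
|---|---|---|
| 1 | $\alpha>1$ | $(n/\log n)^{1/\alpha}$ |
| 2a | $\alpha=1$ | $n/(\log n)^2$ |
| 2b | $\alpha=1$, $F$ symmetric | $n/\log n$ |
| 3a | $\alpha<1$ | $n$ |
| 3b | $\alpha<1$, $F$ symmetric, $b=0$ | $(n/\log n)^{1/\alpha}$ |

Tightness and convergence in law ($\Rightarrow$) of processes refer to the Skorokhod topology, with one time change for all coordinates. We put $g=ff'$. The next two theorems are due to Jacod (2004) when $f$ is $C^3$.

THEOREM 1.1. *In each of the five cases, $(u_nU^n)$ is tight.*

THEOREM 1.2. *Assume Hypothesis* (H2-$\alpha$), *except in Case* 3a. *Then $(\overline Y^n,u_nU^n)\Rightarrow(Y,U)$, where $U$ is the unique solution of*

$$U_t=\int_0^tf'(X_{s-})U_{s-}\,dY_s-W_t.\tag{1.3}$$

*In* (a)–(c) *below, $W_t=\int_0^tg(X_{s-})\,dV_s$ for a Lévy process $V$ independent of $Y$, with $E(e^{ivV_t})=e^{t\Psi(v)}$.*

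(a) *In Case* 1,

$$\Psi(v)=\frac\alpha2\int\big((\theta_+^2+\theta_-^2)1_{\{x>0\}}+2\theta_+\theta_-1_{\{x<0\}}\big)\frac{e^{ivx}-1-ivx}{|x|^{1+\alpha}}\,dx.$$

(b) *In Case* 2a, *$V_t=-(\theta_+-\theta_-)^2t/4$. Moreover $u_nU^n\to U$ in probability for the Skorokhod topology, and for every $T$,*

$$\sup_{t\le T}|u_nU^n_t-U_{[nt]/n}|\le\sup_{t\le T}|u_n(X^n_t-X_t)-U_t|\xrightarrow{P}0.\tag{1.4}$$

(c) *In Cases* 2b *and* 3b,

$$\Psi(v)=\frac{\alpha(\theta_++\theta_-)^2}4\int\frac{\cos vx-1}{|x|^{1+\alpha}}\,dx.$$

(d) *In Case* 3a, *let $d=b-\int_{\{|x|\le1\}}xF(dx)$, let $(R_k)$ enumerate the jump times of $Y$, and let $(\xi_k)$ be independent uniform variables on $[0,1]$, independent of $Y$. Then*

$$W_t=d\sum_{R_k\le t}\Big(\big(f(X_{R_k})-f(X_{R_k-})\big)\xi_k+g(X_{R_k-})\Delta Y_{R_k}(1-\xi_k)\Big)+\frac{d^2}2\int_0^tg(X_{s-})\,ds.\tag{1.5}$$

REMARK 1.1. Jacod describes the convergence in (b) as locally uniform in time. This must be read as in (1.4), because $U^n$ jumps only on the grid whereas $U$ may jump elsewhere. For example, if $f(x)=x$, $x_0=1$ and $\theta_+\ne\theta_-$, then $U_t=(\theta_+-\theta_-)^2tX_t/4$, and almost surely $\sup_{t\le T}|u_nU^n_t-U_t|\ge\frac12\sup_{t\le T}|\Delta U_t|>0$ for all $n$.

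REMARK 1.2. Outside Case 3a, the proof also gives $(Y,u_n(X^n-X))\Rightarrow(Y,U)$, with no sampling on the grid. In Case 3a it uses only that $Y$ has finite variation.

The original proof truncates the jumps at a level depending on $n$ and on the case, and counts the large jumps in each cell. It splits the error and the driver into fourteen triangular arrays, and identifies the limits in (a), (b) and (c) by three separate computations. Wang (2015) extended the results to pure jump Itô semimartingales. Ben Alaya, Kebaier and Ngo (2021) applied the same truncation method to multilevel errors. Hirokane (2026) obtains limits of type (d) for additive noise.

The work closest to ours is Wang and Ye (2026), on McKean–Vlasov equations driven by a symmetric stable process with $1<\alpha<2$. Like us, they use the unsampled error, Aldous's criterion and a maximal inequality for stochastic integrals. Their setting does not include asymmetric or nonstable drivers, or $\alpha\le1$.

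Outside Case 3a, our proof has one main term and one remainder. The four cases are encoded in a single function $\varphi$ that dominates $\psi$. Three moment bounds (Lemma 3.3) control all the error terms, and the one-step computation of Sections 4.2 and 4.3 gives both the law of $V$ and its independence of $Y$.

Several ingredients are borrowed. The reduction of the Euler error to an iterated integral comes from Kurtz and Protter (1991b) and Jacod and Protter (1998). Lemma 3.4 adapts an idea from the theory of stable integrals; see Giné and Marcus (1983), Rosiński and Woyczyński (1986) and Kallenberg (1992). The localization and the recursion (5.2) are as in Jacod (2004). The asymptotic uniformity of fractional parts goes back at least to Tukey (1938), and was applied to jump times by Jacod and Protter (1998). All these steps are proved below. Apart from textbook facts, we quote only the two general theorems of Section 2.1.

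Section 2 collects the general tools and Section 3 the estimates on $Y$. Section 4 treats the iterated integral, and Section 5 deduces the theorems.

**2. General tools.** We write $K\cdot S$ for the process $\int_0^{\cdot}K_s\,dS_s$, and $(\mathcal F_t)$ for the usual filtration of $Y$. Constants $C$ may depend on the law of $Y$, on $f$ and on fixed parameters such as $T,a,v$, but not on $n$. We always take $n$ large enough.

2.1. *Convergence of processes.* A sequence of semimartingales $S^n$, each with its own filtration, has property (UT) if, for every $T$ and every coordinate, the variables $(K\cdot S^n)_T$ form a tight family. Here $n$ varies and $K$ ranges over the elementary predictable processes with $|K|\le1$.

THEOREM 2.1 [Kurtz and Protter (1991a), Theorem 5.4; see also Jacod and Shiryaev (2003), Section IX.6]. *Let $\sigma_n$ be matrix-valued functions that are locally Lipschitz and of linear growth, uniformly in $n$, and converge pointwise to $\sigma$. Let $(S^n)$ have* (UT), *let $A^n$ be adapted and càdlàg, and suppose that $(A^n,S^n)\Rightarrow(A,S)$. Then $S$ is a semimartingale for the filtration generated by $(A,S)$, and the solutions of*

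$$\Xi^n=A^n+\sigma_n(\Xi^n_-)\cdot S^n,\qquad\Xi=A+\sigma(\Xi_-)\cdot S$$

*satisfy $(S^n,\Xi^n)\Rightarrow(S,\Xi)$.*

THEOREM 2.2 [Aldous (1978); Jacod and Shiryaev (2003), Theorem VI.4.5]. *A sequence of adapted càdlàg $\mathbb R^k$-valued processes $S^n$ is tight if, for all $T,\lambda>0$, the variables $\sup_{t\le T}|S^n_t|$ are tight and*

$$\lim_{\delta\downarrow0}\limsup_n\sup_{\tau,\tau'}P(|S^n_{\tau'}-S^n_\tau|>\lambda)=0,$$

*where the supremum is over stopping times with $\tau\le\tau'\le(\tau+\delta)\wedge T$.*

LEMMA 2.3. *If $S^n\Rightarrow S$, then $(S^n_{[nt]/n})_{t\ge0}\Rightarrow S$.*

PROOF. By Skorokhod's representation it suffices to treat deterministic paths $x_n\to x$. Choose time changes $\lambda_n$ with $\lambda_n\to\mathrm{id}$ and $x_n-x\circ\lambda_n\to0$ locally uniformly. We must show that $x\circ\rho_n\to x$, where $\rho_n(t)=\lambda_n([nt]/n)$.

If $x$ is a step function, then on a bounded interval and for large $n$, the path $x\circ\rho_n$ runs through the same values as $x$, and its jump times converge to those of $x$. So the claim holds. A general $x$ is a uniform limit of step functions, and composition with $\rho_n$ does not increase uniform distances. □

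2.2. *Reduction to bounded data.*

LEMMA 2.4. *It suffices to prove Theorems* 1.1 *and* 1.2 *when $f$ has compact support and $F$ is carried by $[-p,p]$ for some $p\ge1$.*

PROOF. Remove from $Y$ its jumps of absolute size larger than $p$. Replace $f$ by a compactly supported $C^2$ function equal to $f$ on $[-p-1,p+1]$. This preserves the hypotheses and the constants $b,\theta_\pm,d$. Mark the resulting processes with $(p)$, and build $U(p)$ from the same $V$, or from the same variables $\xi_k$ at the retained jumps.

Fix $T$, and let $\Omega_p$ be the event that $|X|\le p$ and $|\Delta Y|\le p$ on $[0,T]$. Then $P(\Omega_p)\to1$, and on $\Omega_p$ we have $(Y,X,U)=(Y(p),X(p),U(p))$ on $[0,T]$.

Suppose that also $\sup_{t\le T}|U(p)^n_t|\le1$. Then $X(p)^n$ lies in $[-p-1,p+1]$ at the grid points up to $T$, so $X^n=X(p)^n$ on $[0,T]$ by induction over the cells. This extra condition has probability tending to 1 as $n\to\infty$, because $(u_nU(p)^n)_n$ is tight. Hence

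$$\lim_{p\to\infty}\limsup_nP\big((Y,X,X^n)\ne(Y(p),X(p),X(p)^n)\text{ somewhere on }[0,T]\big)=0.$$

Tightness, convergence in law and convergence in probability therefore pass to the original processes. □

We make these two boundedness assumptions from now on. In particular, $\theta(\beta)\le C\beta^{-\alpha}$ for all $\beta>0$.

**3. Preliminary estimates.** Case 3a is excluded in Sections 3 and 4.

3.1. *About the rates.* Put $\gamma=\alpha\wedge1$, and note that $2\gamma>\alpha$. Define an even function $\varphi$ by $\varphi(z)=z^\gamma$ on $[0,1]$ and, for $z\ge1$,

$$\varphi(z)=\begin{cases}z(1+\log z),&\text{in Case 2a},\\ z^\alpha,&\text{in Cases 1, 2b, 3b}.\end{cases}$$

For $z>0$, $z\neq1$, we have $\gamma\le z\varphi'(z)/\varphi(z)\le2$. So $\varphi$ increases on $\mathbb R_+$, and

$$\varphi(\lambda z)\le(|\lambda|^\gamma\vee\lambda^2)\,\varphi(z),\qquad\lambda,z\in\mathbb R.\tag{3.1}$$

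The rates satisfy $u_n^{2\gamma}\ge n$ and

$$\frac{u_n^\alpha}n\le\varepsilon_n:=\frac{\varphi(u_n)}n\to0,\qquad\kappa_n:=\frac{u_n^\alpha}n\int_1^{u_n}\frac{\varphi'(z)}{z^\alpha}\,dz\to\kappa,\tag{3.2}$$

where $\kappa=1/2$ in Case 2a and $\kappa=1$ otherwise. Indeed $\varepsilon_n=O(1/\log n)$, while $\kappa_n$ equals $(2\log u_n+\frac12(\log u_n)^2)/(\log n)^2$ in Case 2a and $\alpha\log u_n/\log n$ otherwise.

3.2. *About the exponent.* The bound on $\theta$ gives

$$\int(u^2x^2\wedge1)F(dx)=\int_0^12y\,\theta(y/|u|)\,dy\le C|u|^\alpha,\qquad\int|x|^{2\gamma}F(dx)<\infty.\tag{3.3}$$

For $0<\beta\le1$, let $d(\beta)=b-\int_{\{\beta<|x|\le1\}}xF(dx)$. We have

$$\int_{(\beta,1]}xF(dx)=\beta\theta_+(\beta)-\theta_+(1)+\int_\beta^1\theta_+(y)\,dy,\tag{3.4}$$

and likewise on the negative half-line. In Cases 1 and 2a this yields

$$|d(\beta)|\le C\beta\,\varphi(1/\beta).\tag{3.5}$$

The same bound holds in Case 2b, where $d(\beta)=b$, and in Case 3b, where $d(\beta)=0$.

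Let $m=E(Y_1)$, which is zero in Case 3b, and set

$$\psi_0(u)=\psi(u)-imu=\int(e^{iux}-1-iux)F(dx).$$

Then $|\psi_0(u)|\le Cu^2$. Under (H2-$\alpha$), put $G(dx)=\alpha(\theta_+1_{\{x>0\}}+\theta_-1_{\{x<0\}})|x|^{-1-\alpha}dx$ and

$$\chi(v)=\begin{cases}\int(e^{ivx}-1-ivx)\,G(dx),&\text{in Case 1},\\ -i(\theta_+-\theta_-)v,&\text{in Case 2a},\\ \int(\cos vx-1)\,G(dx),&\text{in Cases 2b, 3b}.\end{cases}$$

By substitution, the three exponents in Theorem 1.2(a)–(c) are all given by

$$\Psi(v)=\frac\kappa2\big(\theta_+\chi(v)+\theta_-\chi(-v)\big).\tag{3.6}$$

LEMMA 3.1. *We have $|\psi|\le C\varphi$. Under* (H2-$\alpha$), *$\psi_0(vz)/\varphi(z)\to\chi(v)$ as $z\to+\infty$, for every real $v$.*

PROOF. For $|u|\le1$ we have $|\psi(u)|\le C|u|\le C\varphi(u)$. For $|u|\ge1$, move the truncation level in (1.1) to $1/|u|$ and use (3.3):

$$\psi(u)=iu\,d(1/|u|)+O(|u|^\alpha).$$

With (3.5), this proves the first claim. It also proves the second in Case 2a, since (3.4) then gives $d(\beta)/\log(1/\beta)\to-(\theta_+-\theta_-)$.

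In the other cases, $\psi_0(vz)/z^\alpha$ is the integral defining $\chi(v)$, with $G$ replaced by $F_z=z^{-\alpha}F(\cdot/z)$. The tails $z^{-\alpha}\theta_\pm(y/z)$ of $F_z$ converge to those of $G$, so the integrals over $\{\delta<|x|\le1/\delta\}$ converge. These tails are also bounded by $Cy^{-\alpha}$. Hence the rest of the integral is, uniformly in $z$, at most $C(\delta^{2-\alpha}+\delta^{\alpha-1})$ in Case 1 and $C(\delta^{2-\alpha}+\delta^\alpha)$ in Cases 2b and 3b. Let $\delta\to0$. □

LEMMA 3.2. *Under* (H2-$\alpha$), *$\frac1n\int\psi_0(vu_nx)F(dx)\to2\Psi(v)$.*

PROOF. Let $\varphi_1=(\varphi-1)^+$ and

$$J_n=\frac1n\int_{\{x>0\}}\varphi_1(u_nx)F(dx)=\frac1n\int_1^{pu_n}\varphi'(z)\,\theta_+(z/u_n)\,dz.$$

For each $\delta>0$, (H2-$\alpha$) gives

$$|\theta_+(\beta)-\theta_+\beta^{-\alpha}1_{\{\beta\le1\}}|\le\delta\beta^{-\alpha}1_{\{\beta\le1\}}+C_\delta,\qquad\beta>0.$$

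Therefore $|J_n-\theta_+\kappa_n|\le\delta\kappa_n+C_\delta p^2\varepsilon_n$, and so $J_n\to\kappa\theta_+$.

Next, Lemma 3.1 and $|\psi_0(u)|\le Cu^2$ give

$$|\psi_0(vz)-\chi(v)\varphi_1(z)|\le\delta\varphi_1(z)+C_\delta(z^2\wedge1),\qquad z>0.$$

By (3.2) and (3.3), $\frac1n\int_{\{x>0\}}\psi_0(vu_nx)F(dx)$ thus differs from $\chi(v)J_n$ by at most $\delta J_n+C_\delta\varepsilon_n$. Its limit is $\kappa\theta_+\chi(v)$. In the same way the negative half-line contributes $\kappa\theta_-\chi(-v)$, and (3.6) concludes the proof. □

3.3. *About increments and integrals.*

LEMMA 3.3. *Uniformly in $s\le1/n$,*

$$E(\varphi(u_nY_s))\le C,\qquad E(\varphi(u_nY_s)^2)\le Cn\varepsilon_n^2,\qquad E(\varphi(u_nY_s^2))\le C\varepsilon_n.$$

PROOF. Let $1/u_n\le y\le1$. The variable $Y_s$ is the sum of $s\,d(y)$, a centered variable with variance $s\int_{\{|x|\le y\}}x^2F(dx)$, and the jumps of absolute size larger than $y$. By (3.5), $s|d(y)|\le C\varepsilon_ny\le y/2$. Chebyshev's inequality and (3.3) then give

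$$P(|Y_s|>y)\le s\theta(y)+\frac{4s}{y^2}\int_{\{|x|\le y\}}x^2F(dx)\le\frac C{ny^\alpha}.$$

Also $E(Y_s^4)\le C/n$, since the cumulants of $Y_s$ are finite multiples of $s$. Using (3.1) on $\{|Y_s|>1\}$, we get

$$E(\varphi(u_nY_s))\le1+\int_1^{u_n}\varphi'(z)P(|Y_s|>z/u_n)\,dz+\varphi(u_n)E(Y_s^4)\le1+C\kappa_n+C\varepsilon_n.$$

Similarly, $M=|Y_s|^{2\gamma}\vee Y_s^4$ satisfies

$$E(M)\le u_n^{-2\gamma}+\frac Cn\int_0^1y^{2\gamma-1-\alpha}\,dy+E(Y_s^4)\le\frac Cn.$$

The last two claims follow, because (3.1) gives $\varphi(u_nY_s)^2\le\varphi(u_n)^2M$ and $\varphi(u_nY_s^2)\le\varphi(u_n)M$. □

LEMMA 3.4. *Let $K$ be predictable and locally bounded, with $E\int_0^T\varphi(K_s)\,ds<\infty$, and let $N=K\cdot Y$. Then*

$$E(e^{iN_T})-1=E\int_0^Te^{iN_s}\psi(K_s)\,ds.\tag{3.7}$$

*Moreover, with $C$ independent of $K$ and of $\lambda>0$,*

$$P\Big(\sup_{t\le T}|N_t|>\lambda\Big)\le C(\lambda^{-\gamma}\vee\lambda^{-2})\,E\int_0^T\varphi(K_s)\,ds.\tag{3.8}$$

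PROOF. By Itô's formula, $e^{iN_t}-1-\int_0^te^{iN_s}\psi(K_s)\,ds$ is a local martingale. On $[0,T]$ it is dominated by the integrable variable $2+C\int_0^T\varphi(K_s)\,ds$. This proves (3.7).

Let $\tau=T\wedge\inf\{t:|N_t|>\lambda\}$. The left side of (3.8) is at most $P(|N_\tau|\ge\lambda)$. The truncation inequality for characteristic functions gives

$$P(|N_\tau|\ge\lambda)\le\frac\lambda2\int_{-2/\lambda}^{2/\lambda}|1-E(e^{ivN_\tau})|\,dv.$$

By (3.7) applied to $vK1_{[0,\tau]}$, the integrand is at most $CE\int_0^T\varphi(2K_s/\lambda)\,ds$. Now use (3.1). □

**4. The main lemma.** Set

$$D^n_s=Y_{s-}-Y_{\eta_n(s)},\qquad Z^n=u_nD^n\cdot Y.$$

The process $D^n$ is adapted and left-continuous. Since $D^n_s$ has the law of $Y_{s-\eta_n(s)}$, Lemma 3.3 applies to it. The increments of $(Y,Z^n)$ over the successive cells are i.i.d.

LEMMA 4.1. *In Cases* 1, 2a, 2b *and* 3b:

(a) *If $K^n$ is predictable and $|K^n|\le Cu_n(D^n)^2$, then $K^n\cdot Y\to0$ in probability, locally uniformly in time.*

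(b) *The sequence $(Y,Z^n)$ has* (UT) *and is tight.*

(c) *Under* (H2-$\alpha$), *$(Y,Z^n)\Rightarrow(Y,V)$.*

4.1. *Step* 1: *parts* (a) *and* (b). Part (a) follows from (3.1), (3.8) and the third bound of Lemma 3.3. The first bound of that lemma and (3.8) give, for predictable $|K|\le1$ and $\lambda\ge1$,

$$P\Big(\sup_{t\le T}|(K\cdot Z^n)_t|>\lambda\Big)\le C\lambda^{-\gamma}.$$

The same holds with $Y$ in place of $Z^n$. This proves (UT) and the first condition of Theorem 2.2.

For the second condition, let $B_j$ be the integral of $\varphi(u_nD^n_s)$ over the $j$th cell. It is independent of $\mathcal F_{(j-1)/n}$. By Lemma 3.3 and the Cauchy–Schwarz inequality, $E(B_j)\le C/n$ and $E(B_j^2)\le C\varepsilon_n^2/n$. For stopping times $\tau\le\tau'\le(\tau+\delta)\wedge T$,

$$\int_\tau^{\tau'}\varphi(u_nD^n_s)\,ds\le\max_{j\le nT+1}B_j+\sum_jB_j1_{\{\tau\le(j-1)/n<\tau+\delta\}}.$$

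The maximum has expectation at most $(\sum_{j\le nT+1}E(B_j^2))^{1/2}\le C\varepsilon_n$. In the sum, the $j$th indicator is $\mathcal F_{(j-1)/n}$-measurable, and at most $n\delta+1$ indicators are nonzero. So (3.8) yields

$$P(|Z^n_{\tau'}-Z^n_\tau|>\lambda)\le C_\lambda(\varepsilon_n+\delta+1/n).$$

It also yields $P(|Y_{\tau'}-Y_\tau|>\lambda)\le C_\lambda\delta$. This proves (b).

4.2. *Step* 2: *one cell.* Fix real $a$ and $v$, and put $w=vu_n$. On $[0,1/n]$ we have

$$N:=aY+vZ^n=K\cdot Y,\qquad K_s=a+wY_{s-}.$$

Since $|\psi(K_s)|\le C(1+\varphi(u_nY_{s-}))$, Lemma 3.3 gives $E|\psi(K_s)|\le C$ and $E(|\psi(K_s)|^2)\le C(1+n\varepsilon_n^2)$. By (3.7),

$$E(|e^{iN_s}-1|^2)=2\operatorname{Re}\big(1-E(e^{iN_s})\big)\le C/n,\qquad s\le1/n.$$

The Cauchy–Schwarz inequality now gives $E|(e^{iN_s}-1)\psi(K_s)|\le C(1/n+\varepsilon_n^2)^{1/2}\to0$. We may therefore drop the exponential on the right side of (3.7):

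$$n\big(E(e^{iN_{1/n}})-1\big)=n\int_0^{1/n}E(\psi(a+wY_s))\,ds+o(1).\tag{4.1}$$

4.3. *Step* 3: *the limit.* For $s\le1/n$, put $\zeta(x)=s\psi(wx)$, so that $E(e^{iwxY_s})=e^{\zeta(x)}$. Fubini's theorem applies because $Y_s$ and $F$ have finite second moments. It gives

$$\begin{aligned}E(\psi(a+wY_s))&=im(a+wms)+\int\big(e^{iax+\zeta(x)}-1-i(a+wms)x\big)F(dx)\\&=\psi(a)+s\int\psi_0(wx)F(dx)+iwm^2s+\int\big(e^{iax}(e^{\zeta(x)}-1)-\zeta(x)\big)F(dx).\end{aligned}\tag{4.2}$$

The last two terms are $O(\varepsilon_n)$, uniformly in $s$. For $iwm^2s$, either $\alpha\ge1$ and $u_n/n\le\varepsilon_n$, or we are in Case 3b and $m=0$. For the last integral, we have $\operatorname{Re}\zeta\le0$, and $|\zeta(x)|\le C\varepsilon_n|x|^\gamma$ on $[-p,p]$ by Lemma 3.1 and (3.1). The modulus of the integrand is thus at most

$$|\zeta(x)|^2+|ax\,\zeta(x)|\le C\varepsilon_n|x|^{2\gamma},$$

and (3.3) applies.

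Insert (4.2) into (4.1) and use Lemma 3.2:

$$n\big(E(e^{iaY_{1/n}+ivZ^n_{1/n}})-1\big)=\psi(a)+\frac1{2n}\int\psi_0(vu_nx)F(dx)+o(1)\longrightarrow\psi(a)+\Psi(v).$$

The limit is the exponent of the pair $(Y,V)$ with independent coordinates. As the increments over the cells are i.i.d., the finite-dimensional laws of $(Y,Z^n)_{[nt]/n}$ converge to those of $(Y,V)$. By Lemma 2.3, every limit in law of the tight sequence $(Y,Z^n)$ has the law of $(Y,V)$. This proves (c). □

**5. Proofs of Theorems 1.1 and 1.2.** We shall use the functions

$$q_n(x,y)=u_n\big(f(x+y/u_n)-f(x)\big)=y\int_0^1f'(x+ry/u_n)\,dr,\qquad g_n(x,y)=g(x+y/u_n).$$

They are locally Lipschitz and of linear growth, uniformly in $n$. They converge to $f'(x)y$ and $g(x)$, respectively.

5.1. *Cases* 1, 2a, 2b *and* 3b. We have $X^n_{s-}-X^n_{\eta_n(s)}=f(X^n_{\eta_n(s)})D^n_s$. Taylor's formula and the Lipschitz continuity of $g$ give

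$$u_n\big(f(X^n_{s-})-f(X^n_{\eta_n(s)})\big)=g(X^n_{s-})\,u_nD^n_s+K^n_s,\qquad|K^n_s|\le Cu_n(D^n_s)^2.$$

Hence $X$ and $\mathcal E^n=u_n(X^n-X)$ solve the system

$$\begin{aligned}X&=x_0+f(X_-)\cdot Y,\\ \mathcal E^n&=-K^n\cdot Y+q_n(X_-,\mathcal E^n_-)\cdot Y-g_n(X_-,\mathcal E^n_-)\cdot Z^n.\end{aligned}\tag{5.1}$$

This has the form required by Theorem 2.1, with $S^n=(Y,Z^n)$ and $A^n=(x_0,-K^n\cdot Y)$.

By Lemma 4.1(a) and (b), $A^n\to(x_0,0)$ in probability, $(S^n)$ has (UT), and every subsequence has a further subsequence along which $S^n$ converges in law. Along the latter, $(Y,\mathcal E^n)$ converges in law by Theorem 2.1, and so does $(\overline Y^n,u_nU^n)$ by Lemma 2.3. This proves Theorem 1.1 in these four cases.

Under (H2-$\alpha$), the whole sequence $S^n$ converges to $(Y,V)$, and the limit of the system (5.1) consists of (1.2) and (1.3). This proves the convergence in law in Theorem 1.2(a)–(c).

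In Case 2a, $V$ is deterministic, so $U$ is defined on the original space. Append (1.3) to (5.1) as a third equation, with $V$ as a third driver. Theorem 2.1 gives $(\mathcal E^n,U)\Rightarrow(U,U)$, hence $\mathcal E^n-U\Rightarrow0$, which is (1.4). Finally, $(U_{[nt]/n})_{t\ge0}\to U$ path by path by Lemma 2.3, so $u_nU^n\to U$ in probability. □

5.2. *Case* 3a. Now $\int|x|F(dx)<\infty$. The processes $Y$ and $Y'=f(X)$ have finite variation, with

$$Y_t=td+\sum_{s\le t}\Delta Y_s,\qquad Y'_t=Y'_0+d\int_0^tg(X_s)\,ds+\sum_{s\le t}\Delta Y'_s,\qquad|\Delta Y'|\le C|\Delta Y|.$$

*Step* 1: *reduction.* Put $\overline X^n_t=X_{[nt]/n}$ and

$$W^n_t=n\int_0^{[nt]/n}(Y'_{s-}-Y'_{\eta_n(s)})\,dY_s.$$

The definitions of $X$ and $X^n$ give

$$\overline X^n=x_0+\frac{W^n}n+f(\overline X^n_-)\cdot\overline Y^n,\qquad nU^n=-W^n+q_n(\overline X^n_-,nU^n_-)\cdot\overline Y^n.\tag{5.2}$$

The sequence $(\overline Y^n)$ has (UT) for the filtrations $(\mathcal F_{[nt]/n})$, since its variation is bounded by that of $Y$. By Theorem 2.1, both theorems will follow from

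$$(\overline Y^n,W^n)\Rightarrow(Y,W).\tag{5.3}$$

*Step* 2: *expansion of $W^n$.* For $z$ in the compact space $\mathcal Q=[0,1]^{\mathbb N}$, let $W(z)$ be the process (1.5) with $z_k$ in place of $\xi_k$. Put $\ell_n(s)=\lceil ns\rceil-ns$ and $\xi^n_k=\ell_n(R_k)$. Then

$$n(Y'_{s-}-Y'_{\eta_n(s)})=d\,g(X_{s-})(1-\ell_n(s))+d\,h_n(s)+n\sum_{\eta_n(s)<r<s}\Delta Y'_r,$$

where $h_n(s)=n\int_{\eta_n(s)}^s(g(X_r)-g(X_{s-}))\,dr$ is bounded and tends to 0 for each $s>0$. Integrating with respect to $Y$ up to a grid point $t$, we obtain

$$W^n_t-W(\xi^n)_t=d^2\int_0^tg(X_{s-})\big(\tfrac12-\ell_n(s)\big)ds+d\int_0^th_n(s)\,dY_s+n\sum_{s\le t}\ \sum_{\eta_n(s)<r<s}\Delta Y'_r\,\Delta Y_s.$$

Since $\frac12-\ell_n$ has integral zero over each cell, we may replace $g(X_{s-})$ by $g(X_{s-})-g(X_{\eta_n(s)})$ in the first term. By dominated convergence, the first two terms then tend to 0 on almost every path, uniformly over grid points $t\le T$.

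The third term is bounded by $CQ_n$, where $Q_n$ is the sum of $n|\Delta Y_r\Delta Y_s|$ over the pairs $r<s\le[nT]/n$ lying in a common cell. The jumps form a Poisson measure and $x\mapsto x\wedge1$ is subadditive, so

$$E(Q_n\wedge1)\le\frac{[nT]}{2n^2}\iint(n|xy|\wedge1)F(dx)F(dy)\le\frac T2\iint\Big(|xy|\wedge\frac1n\Big)F(dx)F(dy)\to0.$$

Thus $\sup_{t\le T}|W^n_t-W(\xi^n)_{[nt]/n}|\to0$ in probability. By Lemma 2.3, (5.3) reduces to

$$(Y,W(\xi^n))\Rightarrow(Y,W(\xi)).\tag{5.4}$$

*Step* 3: *the uniform variables.* The law of $(Y,W)$ does not depend on the enumeration $(R_k)$, so we may choose one. Partition $\mathbb R\setminus\{0\}$ into countably many sets of finite $F$-measure, and discard the null ones. The times of the jumps with sizes in these sets form independent Poisson processes. List their arrival times in a fixed order of the pairs (set, rank of arrival). Then every vector $(R_1,\dots,R_k)$ has a density.

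For $\Lambda\in\mathcal F_\infty$ and integers $j_1,\dots,j_k$ not all zero, the Riemann–Lebesgue lemma gives

$$E\big(1_\Lambda e^{2\pi i\sum_lj_l\xi^n_l}\big)=E\big(1_\Lambda e^{-2\pi in\sum_lj_lR_l}\big)\to0.$$

By Weyl's criterion, if $P(\Lambda)>0$, the conditional law of $(\xi^n_1,\dots,\xi^n_k)$ given $\Lambda$ converges to the uniform law on $[0,1]^k$. Consequently

$$E(H(\xi^n))\to E(H(\xi))\tag{5.5}$$

whenever $H=1_\Lambda h$ with $h\in C(\mathcal Q)$. Since $C(\mathcal Q)$ is separable, every bounded $\mathcal F_\infty$-measurable random element $H$ of $C(\mathcal Q)$ is an $L^1$ limit of finite sums of such terms. So (5.5) holds for all these $H$.

Take $H(z)=\Phi(Y,W(z))$, with $\Phi$ bounded and continuous on the Skorokhod space. This is continuous in $z$, because the terms of the series (1.5) are dominated by $C|\Delta Y_{R_k}|$, which is summable over $R_k\le T$. Then (5.5) is (5.4), and the proof is complete. □
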